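\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{hyp}[theo]{Assumption}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{setting}[theo]{Setting}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\renewcommand{\S}{\mathsf{S}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\X}{{\rm X}}
\newcommand{\V}{{\sf E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EVI}{{\rm EVI}}

\begin{document}

\title{A short proof of the small-noise limit\\ for the Schr\"odinger problem in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monsaingeon, Tamanini and Vorotnikov showed that the dynamical Schr\"odinger problem on a metric space $\Gamma$-converges to the geodesic problem whenever the entropy generates an $\EVI_\lambda$-gradient flow.
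We give an elementary proof, which treats endpoints of finite and infinite entropy together.
It consists in adding three copies of the integrated evolution variational inequality and summing the result over a partition.
No chain rule, energy dissipation equality or regularity theory for the slope is needed.
\end{abstract}

\noindent
MSC [2020] 49J45, 49Q20.\\
Keywords: Schr\"odinger problem, evolution variational inequality, Fisher information, Gamma-convergence

\tableofcontents

\section{Introduction}

In 1931 Schr\"odinger \cite{Sch31} asked how a large system of Brownian particles most probably behaves between two instants at which its distribution is known.
When the noise is switched off, his question turns into Monge's problem of optimal transport, as was proved by Mikami \cite{Mik04} and L\'eonard \cite{Leo12}.
In Eulerian variables the two problems differ by a single term: the first adds a small multiple of the Fisher information to the kinetic action of the second \cite{CGP16}.

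The Fisher information is the squared slope of the entropy, so the perturbed action makes sense for a functional $\V$ on any metric space $(\X,\sfd)$:
\begin{equation}\label{eq:action}
\A_\eps(\g):=\A(\g)+\frac{\eps^2}{2}\int_0^1|\partial\V|^2(\g_t)\,\d t,
\qquad
\A(\g):=\frac12\int_0^1|\dot\g_t|^2\,\d t .
\end{equation}
Monsaingeon, Tamanini and Vorotnikov \cite[Theorems 4.3 and 4.6]{MTV} proved that, under endpoint constraints, $\A_\eps$ $\Gamma$-converges to $\A$ as soon as $\V$ has a gradient flow $(\S_t)$ in the sense of the evolution variational inequality ($\EVI$).
The whole difficulty is the recovery sequence, because the slope may be infinite all along the curve to be approximated.

We know of two proofs.
The original one uses the curve $\S_{h(t)}\g_t$, where $h$ is a hat function, following \cite{BM20,MV20}.
It establishes a two-point estimate, shows that the new curve and its entropy are locally absolutely continuous, studies the entropy near the endpoints, derives a differential inequality, and integrates it by parts \cite[Section 3]{MTV}.
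The second is due to Ambrosio and Brena \cite[Theorem 18 and Remark 19]{AB21} and concerns endpoints of finite entropy.
There the entire curve is flowed for a fixed time and is reconnected to its endpoints by arcs of the flow; a time rescaling and a diagonal argument conclude.
In the Wasserstein space such a gluing had been used by Erbar, Maas and Renger \cite{EMR15}.
Both proofs rely on the fine theory of $\EVI$ flows \cite[Theorem 3.5]{MS20}, in particular on the energy dissipation equality and on regularization estimates for the slope.
\bigskip

The purpose of this note is a \textbf{direct proof of the $\Gamma$-convergence (Theorem \ref{t:main})}, covering both theorems of \cite{MTV}, in which this theory plays no part.
We use two properties of the flow: it is $\lambda$-contracting, and it satisfies the $\EVI$ in integrated form.
The key observation is that \textbf{three integrated $\EVI$s add up to an $\EVI$ with an extra term (Lemma \ref{l:three})}, and that this term is a discrete Fisher information.
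Summing over a partition bounds the whole action $\A_\eps$ of the recovery curve at once.
Only the continuity of that curve has to be known beforehand, and there is no gluing and no diagonal argument.

\begin{rmk}
The theorem is that of \cite{MTV}, and so is the recovery curve, up to a factor $2$ in $h$.
Flowing the points of a curve for a time that is affine in the parameter already appears in Daneri and Savar\'e \cite{DS08}.
For the kinetic term alone, summing $\EVI$s along a chain of points is a known device; compare the passage from a distance to its length distance in \cite[Theorem 3.5]{AES16} and \cite[Theorem 3.9]{MS20}.
Lemma \ref{l:three} has the shape of the discrete $\EVI$ for minimizing movements \cite[Section 4.1]{AGS08}.
It replaces the sharper estimates \cite[(3.13)]{MS20} and \cite[Lemma 3.6]{MTV}, which come from the energy dissipation equality.
Our contribution is this algebraic substitute, together with the observation that it suffices.
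\end{rmk}

\paragraph{Structure of the paper.}
Section \ref{s:heur} explains the idea on a linear example.
Section \ref{s:est} sets up the framework and proves the action estimate, from which Section \ref{s:gamma} deduces the $\Gamma$-convergence.
The two classical properties of the flow are reproved in the Appendix, so that the argument can be checked from the definitions.

\section{Heuristics}\label{s:heur}

This section only serves as motivation.
For $\lambda=0$ the integrated $\EVI$ reads
\begin{equation}\label{eq:heur}
\sfd^2(\S_\tau b,a)\leq \sfd^2(b,a)+2\tau\big(\V(a)-\V(\S_\tau b)\big).
\end{equation}
Let $a$ and $\S_\tau b$ be consecutive points of the curve $\S_{h(t)}\g_t$ on a fine grid.
By contraction, $\sfd(b,a)$ is at most the corresponding increment of $\g$, and the entropies telescope along the grid.
So \eqref{eq:heur} controls the kinetic action of the new curve, but it seems to say nothing about its Fisher information.

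To see where the latter went, take $\V(z)=\langle p,z\rangle$ on $\R^d$, so that $\S_\tau z=z-\tau p$.
The two sides of \eqref{eq:heur} then differ by exactly $\tau^2|p|^2$: the Fisher information is the slack in the inequality.
One step of length $2\tau$ wastes $4\tau^2|p|^2$, whereas two steps of length $\tau$ waste only half of that.
What is saved is a multiple of the entropy drop between $\S_\tau b$ and $\S_{2\tau}b$, and a third use of \eqref{eq:heur} turns this drop into the squared distance between the two points.
Having used the inequality three times, we are left with a quarter of the original slack.
Running the flow twice as fast makes up for the missing factor $4$.

\section{Estimates in metric spaces}\label{s:est}

\subsection{Preliminaries and setting}

Let $(\X,\sfd)$ be a metric space and let $\V:\X\to\R\cup\{+\infty\}$ be lower semicontinuous, with domain $D(\V):=\{\V<\infty\}\neq\emptyset$.
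Our notation follows \cite{AGS08,MTV}.
\begin{itemize}
\item
The metric speed $|\dot\g|$ of an absolutely continuous curve is the a.e.\ smallest integrable $f$ such that $\sfd(\g_s,\g_t)\leq\int_s^tf$ for all $s\le t$ \cite[Theorem 1.1.2]{AGS08}.
The functionals \eqref{eq:action} are defined on $C([0,1],\X)$, with $\A=+\infty$ on curves that are not absolutely continuous.
\item
The slope is\footnote{It is a Borel function: on $D(\V)$ it equals the infimum over $k\in\mathbb N$ of the lower semicontinuous functions $z\mapsto\sup\{[\V(z)-\V(v)]^+/\sfd(z,v):\ v\in D(\V),\ 0<\sfd(z,v)<1/k\}$, where $\sup\emptyset:=0$.}
\[
|\partial\V|(z):=\limsup_{v\to z}\frac{[\V(z)-\V(v)]^+}{\sfd(z,v)},
\]
with the value $+\infty$ outside $D(\V)$ and the value $0$ at isolated points of $D(\V)$.
\item
An $\EVI_\lambda$ flow starting from $a$ is a continuous curve $u:[0,\infty)\to\X$ with $u_0=a$, locally absolutely continuous on $(0,\infty)$, such that for every $v\in D(\V)$
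\begin{equation}\label{eq:evi}
\frac12\frac{\d}{\d t}\sfd^2(u_t,v)+\frac\lambda2\sfd^2(u_t,v)\leq\V(v)-\V(u_t)\qquad\text{for a.e. }t>0.
\end{equation}
\item
We write $\lambda^-:=\max\{-\lambda,0\}$ and $I_\lambda(\tau):=\int_0^\tau e^{\lambda r}\,\d r$. Note that $I_\lambda(\tau)/\tau\to1$ as $\tau\downarrow0$.
\end{itemize}

\begin{setting}\label{setting}
The pair $(\X,\V)$ is as above and, for some $\lambda\in\R$, every $a\in\X$ is the starting point of an $\EVI_\lambda$ flow, denoted by $t\mapsto\S_ta$.
\end{setting}

This is in force from now on.
It is implied by \cite[Setting 3.1]{MTV}, where in addition $\X$ is complete and separable and $\V$ is bounded below on bounded sets.
The next hypothesis, a part of \cite[Assumption 3.2]{MTV}, is needed only for the statement about a weaker topology.

\begin{hyp}\label{hyp}
$\X$ carries a Hausdorff topology $\sigma$ such that $\sfd$ is sequentially $\sigma$-lower semicontinuous on $\X\times\X$ and every $\sfd$-bounded sequence has a $\sigma$-convergent subsequence.
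\end{hyp}

We recall two classical facts, see \cite[Proposition 3.1]{DS08}, \cite[Section 3]{MS20} or the Appendix.
First, $(\S_t)_{t\geq0}$ is a semigroup and
\begin{equation}\tag{C}\label{C}
\sfd(\S_ta,\S_tb)\leq e^{-\lambda t}\sfd(a,b)\qquad\text{for all }a,b\in\X,\ t\geq0 .
\end{equation}
Since trajectories are continuous, it follows that $(t,a)\mapsto\S_ta$ is jointly continuous.
Second, for all $b\in\X$, $v\in D(\V)$ and $\tau>0$ we have $\S_\tau b\in D(\V)$ and
\begin{equation}\tag{E}\label{E}
e^{\lambda\tau}\sfd^2(\S_\tau b,v)\leq\sfd^2(b,v)+2I_\lambda(\tau)\big(\V(v)-\V(\S_\tau b)\big).
\end{equation}

We also need the standard description of the kinetic action by the sums
\[
\A^N(\g):=\frac N2\sum_{i=1}^N\sfd^2\big(\g_{(i-1)/N},\g_{i/N}\big).
\]

\begin{lem}\label{l:kin}
Every $\g\in C([0,1],\X)$ satisfies $\A(\g)=\sup_N\A^N(\g)=\lim_N\A^N(\g)$.
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives $\A^N\leq\A$.
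Conversely, let $f_N$ be the step function equal to $N\sfd(\g_{(i-1)/N},\g_{i/N})$ on the $i$-th cell, so that $\frac12\|f_N\|_{L^2}^2=\A^N(\g)$.
If $\ell:=\liminf_N\A^N(\g)$ is finite, a subsequence of $(f_N)$ converges weakly in $L^2$ to some $f$ with $\frac12\|f\|_{L^2}^2\leq\ell$.
The triangle inequality and the continuity of $\g$ give $\sfd(\g_s,\g_t)\leq\int_s^tf$ for $s\leq t$, whence $\A(\g)\leq\ell$.
\end{proof}

\subsection{A discrete computation}

The following inequality is \eqref{E} at time $2\tau$, with one more term on the left.

\begin{lem}\label{l:three}
For all $a\in D(\V)$, $b\in\X$ and $\tau>0$,
\begin{equation}\label{eq:three}
e^{2\lambda\tau}\sfd^2(\S_{2\tau}b,a)+e^{\lambda\tau}\sfd^2(\S_{2\tau}b,\S_\tau b)
\leq\sfd^2(b,a)+2I_\lambda(2\tau)\big(\V(a)-\V(\S_{2\tau}b)\big).
\end{equation}
\end{lem}

\begin{proof}
Put $b':=\S_\tau b$, $b'':=\S_\tau b'$, $q:=e^{\lambda\tau}$ and $I:=I_\lambda(\tau)$. By \eqref{E},
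\begin{align*}
q\,\sfd^2(b',a)&\leq\sfd^2(b,a)+2I\big(\V(a)-\V(b')\big),\\
q\,\sfd^2(b'',a)&\leq\sfd^2(b',a)+2I\big(\V(a)-\V(b'')\big),\\
q\,\sfd^2(b'',b')&\leq2I\big(\V(b')-\V(b'')\big).
\end{align*}
Multiply the second line by $q$ and add the three lines.
The terms $\sfd^2(b',a)$ and $\V(b')$ cancel, and $(1+q)I=I_\lambda(2\tau)$.
\end{proof}

In the limit, the additional term dominates the slope.

\begin{lem}\label{l:slope}
If $\tau_n\downarrow0$ and $\S_{\tau_n}z_n\to z$, then
\[
|\partial\V|(z)\leq\liminf_{n\to\infty}\frac{\sfd(z_n,\S_{\tau_n}z_n)}{\tau_n}.
\]
\end{lem}

\begin{proof}
Put $z_n':=\S_{\tau_n}z_n$.
We may assume that the quotients converge to a finite number $L$, and then $z_n\to z$ as well.
For $v\in D(\V)$, inequality \eqref{E}, the identity $e^{\lambda\tau}=1+\lambda I_\lambda(\tau)$ and the triangle inequality give
\[
\V(z_n')-\V(v)+\frac\lambda2\sfd^2(z_n',v)
\leq\frac{\sfd^2(z_n,v)-\sfd^2(z_n',v)}{2I_\lambda(\tau_n)}
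\leq\frac{\sfd(z_n,z_n')}{I_\lambda(\tau_n)}\cdot\frac{\sfd(z_n,v)+\sfd(z_n',v)}2 .
\]
As $\V$ is lower semicontinuous, we obtain $\V(z)-\V(v)\leq L\,\sfd(z,v)-\frac\lambda2\sfd^2(z,v)$ for every $v\in D(\V)$.
Hence $z\in D(\V)$ and $|\partial\V|(z)\leq L$.
\end{proof}

It remains to sum \eqref{eq:three} along a curve.

\begin{theo}\label{t:est}
Let $\g\in C([0,1],\X)$ have endpoints in $D(\V)$, let $\eps>0$, and set
\[
\omega_t:=\S_{h_\eps(t)}\g_t,\qquad h_\eps(t):=2\eps\min\{t,1-t\}.
\]
Then $\omega$ is a continuous curve with the same endpoints as $\g$, and
\begin{equation}\label{eq:est}
\A_\eps(\omega)\leq e^{2\lambda^-\eps}\A(\g)+2\eps\big(\V(\g_0)+\V(\g_1)-2\V(\omega_{1/2})\big).
\end{equation}
\end{theo}

\begin{proof}
The curve $\omega$ is continuous because $\S$ is jointly continuous.
It takes values in $D(\V)$ because $h_\eps$ vanishes at $0$ and $1$ and is positive in between.

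Let $N$ be even and $\tau:=\eps/N$.
Given a cell $J=[\frac{i-1}N,\frac iN)$, name its endpoints $t^-$ and $t^+$ in such a way that $h_\eps(t^+)=h_\eps(t^-)+2\tau$.
We apply Lemma \ref{l:three} to
\[
a:=\S_{h_\eps(t^-)}\g_{t^-}=\omega_{t^-},\qquad b:=\S_{h_\eps(t^-)}\g_{t^+},
\]
for which $\S_{2\tau}b=\omega_{t^+}$.
Put $z_J:=\S_\tau b$, and let $g_N$ be the step function equal to $\sfd(z_J,\S_\tau z_J)/\tau$ on each cell $J$.
Bounding $\sfd(b,a)$ by \eqref{C} and $h_\eps\leq\eps$, we find that on $J$
\[
e^{2\lambda\tau}\sfd^2(\omega_{t^+},\omega_{t^-})+e^{\lambda\tau}\tau^2g_N^2
\leq e^{2\lambda^-\eps}\sfd^2(\g_{t^+},\g_{t^-})+2I_\lambda(2\tau)\big(\V(\omega_{t^-})-\V(\omega_{t^+})\big).
\]
Multiply by $N/2$ and sum over the cells.
The entropies telescope on each half of $[0,1]$, so
\[
e^{2\lambda\tau}\A^N(\omega)+e^{\lambda\tau}\frac{\eps^2}2\int_0^1g_N^2\,\d t
\leq e^{2\lambda^-\eps}\A(\g)+NI_\lambda(2\tau)\big(\V(\g_0)+\V(\g_1)-2\V(\omega_{1/2})\big).
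\]
Now let $N\to\infty$.
Then $NI_\lambda(2\tau)\to2\eps$, and $\A^N(\omega)\to\A(\omega)$ by Lemma \ref{l:kin}.
For fixed $t\in[0,1)$ and the cell $J$ containing $t$, we have $\S_\tau z_J=\omega_{t^+}\to\omega_t$, so Lemma \ref{l:slope} gives $\liminf_Ng_N(t)\geq|\partial\V|(\omega_t)$.
Fatou's lemma yields \eqref{eq:est}.
\end{proof}

\begin{rmk}
The auxiliary estimate \cite[Theorem 3.12]{MTV} is sharper than \eqref{eq:est}: it has $\eps$ in place of $2\eps$, both in $h_\eps$ and on the right-hand side.
This factor is the price for not using the energy dissipation equality.
It does not affect the $\Gamma$-limit.
\end{rmk}

\section{Small-temperature limit}\label{s:gamma}

For $x,y\in\X$, let $\iota_{x,y}(\g)$ be $0$ if $\g_0=x$ and $\g_1=y$, and $+\infty$ otherwise.
As in \cite{MTV}, $\Gamma$-convergence is understood in the sequential sense.

\begin{theo}\label{t:main}
In Setting \ref{setting}, let $x,y\in\X$ and let $\eps_n>0$ and $\eta_n\geq0$ tend to $0$.
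Put $x_n:=\S_{\eta_n}x$ and $y_n:=\S_{\eta_n}y$, and suppose that
\begin{equation}\label{eq:slow}
\eps_n\big(\V(x_n)+\V(y_n)\big)\to0 .
\end{equation}
Then
\[
\Gamma-\lim_{n\to\infty}\big\{\A_{\eps_n}+\iota_{x_n,y_n}\big\}=\A+\iota_{x,y}
\]
on $C([0,1],\X)$ with respect to uniform convergence.
Under Assumption \ref{hyp}, the same is true with respect to pointwise-in-time $\sigma$-convergence.
\end{theo}

This is \cite[Theorem 4.6]{MTV}.
If $\V(x),\V(y)<\infty$, the choice $\eta_n=0$ satisfies \eqref{eq:slow} for every sequence $\eps_n\to0$.
It gives $\Gamma-\lim_{\eps\to0}\{\A_\eps+\iota_{x,y}\}=\A+\iota_{x,y}$, which is \cite[Theorem 4.3]{MTV}.

\begin{proof}
\noindent{\bf Lower bound.}
Let $\g^n\to\g$ in either sense.
We may assume that $\g^n$ joins $x_n$ to $y_n$ for every $n$, by passing to a subsequence.
In both cases $\sfd$ is lower semicontinuous along the convergence at each fixed time.
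Hence $\sfd(\g_0,x)\leq\liminf_n\sfd(x_n,x)=0$, and likewise $\g_1=y$.
For the same reason, for every $N$,
\[
\A^N(\g)\leq\liminf_{n\to\infty}\A^N(\g^n)\leq\liminf_{n\to\infty}\A_{\eps_n}(\g^n).
\]
Take the supremum over $N$ and use Lemma \ref{l:kin}.

\smallskip
\noindent{\bf Upper bound.}
It suffices to consider a curve $\g$ from $x$ to $y$ with $\A(\g)<\infty$.
The curves
\[
\g^n_t:=\S_{\eta_n+h_{\eps_n}(t)}\g_t
\]
join $x_n$ to $y_n$.
They converge uniformly to $\g$, since $(s,t)\mapsto\S_s\g_t$ is uniformly continuous on $[0,1]^2$.
By \eqref{C} we have $\A(\S_{\eta_n}\g)\leq e^{2\lambda^-\eta_n}\A(\g)$, and by \eqref{eq:slow} the points $x_n,y_n$ lie in $D(\V)$ for large $n$.
Theorem \ref{t:est}, applied to $\S_{\eta_n}\g$, therefore gives
\[
\A_{\eps_n}(\g^n)\leq e^{2\lambda^-(\eps_n+\eta_n)}\A(\g)+2\eps_n\big(\V(x_n)+\V(y_n)\big)-4\eps_n\V(\g^n_{1/2}).
\]
The sequence $\V(\g^n_{1/2})$ is bounded below, because $\g^n_{1/2}\to\g_{1/2}$ and $\V$ is lower semicontinuous.
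Together with \eqref{eq:slow}, this shows that $\limsup_n\A_{\eps_n}(\g^n)\leq\A(\g)$.

Under Assumption \ref{hyp} the same curves form a recovery sequence for $\sigma$.
Indeed, for fixed $t$, every subsequence of $(\g^n_t)$ has a further subsequence with a $\sigma$-limit $z$, and $\sfd(z,\g_t)\leq\lim_n\sfd(\g^n_t,\g_t)=0$.
\end{proof}

\begin{rmk}
Condition \eqref{eq:slow} holds for arbitrary $x,y\in\X$ if $\eta_n=\eps_n$.
Indeed, \eqref{E} gives $\limsup_{\eps\downarrow0}\eps\V(\S_\eps x)\leq\frac12\sfd^2(x,v)$ for every $v\in D(\V)$, and $v=\S_sx$ can be taken arbitrarily close to $x$.
The lower limit is non-negative by lower semicontinuity of $\V$.
\end{rmk}

\appendix
\section{The two classical properties of the flow}

For completeness we derive \eqref{E} and \eqref{C} from the definition.
The arguments are standard, compare \cite[Proposition 3.1]{DS08}.

\smallskip
\noindent{\bf Proof of \eqref{E}.}
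Let $u$ be an $\EVI_\lambda$ flow.
The function $\varphi(t):=\V(u_t)$ is lower semicontinuous, hence locally bounded below on $[0,\infty)$.
Integrating \eqref{eq:evi} against an exponential weight, we get, for $0\leq s<t$ and $v\in D(\V)$,
\begin{equation}\label{eq:int}
e^{\lambda(t-s)}\sfd^2(u_t,v)-\sfd^2(u_s,v)\leq2\int_s^te^{\lambda(r-s)}\big(\V(v)-\varphi(r)\big)\,\d r .
\end{equation}
Suppose that $\varphi(s_0)<\varphi(t)$ for some $s_0<t$, and let $s<t$ be the last point of the closed set $\{r\in[s_0,t]:\varphi(r)\leq\varphi(s_0)\}$.
With $v=u_s$, the left-hand side of \eqref{eq:int} is non-negative and the right-hand side is negative, which is absurd.
So $\varphi$ is non-increasing, and $\varphi(r)$ may be replaced by $\varphi(t)$ in \eqref{eq:int}.
This shows that $\varphi(t)<\infty$ and proves \eqref{E} along $u$, from any initial time $s\geq0$.

\smallskip
\noindent{\bf Proof of \eqref{C}.}
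Let $w$ be a second flow, $\psi(t):=\V(w_t)$ and $\Delta(t):=\sfd^2(u_t,w_t)$.
For $t>0$, use \eqref{E} on $[t,t+\tau]$ along $u$ with $v=w_t$, and along $w$ with $v=u_{t+\tau}$.
Adding $e^{\lambda\tau}$ times the second inequality to the first gives
\[
e^{2\lambda\tau}\Delta(t+\tau)-\Delta(t)\leq2I_\lambda(\tau)\Big[\psi(t)-e^{\lambda\tau}\psi(t+\tau)+(e^{\lambda\tau}-1)\varphi(t+\tau)\Big].
\]
Being non-increasing and lower semicontinuous, $\varphi$ and $\psi$ are right-continuous, so the bracket tends to $0$ as $\tau\downarrow0$.
Thus $e^{2\lambda t}\Delta(t)$ has a non-positive derivative almost everywhere.
This function is locally absolutely continuous on $(0,\infty)$ and continuous at $0$, and \eqref{C} follows.
In particular a flow is determined by its starting point, which gives the semigroup property.

\end{document}
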